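\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hI}{\widehat{\mathcal{I}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\QW}{\mathcal{Q}^*W}
\newcommand{\e}{\varepsilon}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Dimensional reduction involving the full Cosserat measure,\\
under a necessary and sufficient growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

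\begin{document}
\maketitle

\begin{abstract}
We compute the membrane $\Gamma$-limit of a thin film as a functional of a
deformation with bounded variation and of the whole Cosserat measure, including
its distribution across the thickness. The stored energy is a coercive Borel
function which may take the value $+\infty$. Nothing is assumed on its recession
function, and linear growth is required only after minimization under affine
boundary data. For homogeneous materials this requirement is shown to be
necessary for the limit to be finite on all such deformations and measures. It
is compatible with the constraints $\det\nabla u>0$ and $\det\nabla u=1$. The
formula of Babadjian, Zappale and Zorgati for the averaged Cosserat measure is
obtained under the same assumptions.
\end{abstract}

\section{Introduction}

A thin elastic body is usually replaced by a surface, whose energy is found by
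letting the thickness tend to zero. If the loads are strong enough, the
deformation of that surface does not determine their work. One must then keep
track of a second variable, the Cosserat vector, which describes the deformation
of the transverse fibers.

For energies with growth of order $p>1$, the membrane model was derived in
\cite{LR} and extended to heterogeneous films in \cite{BFF}. The transverse
average of the Cosserat vector was included in \cite{BFM1,BF}, and the full
Cosserat vector in \cite{BFM2} (see also \cite{KrK}). For determinant
constraints we refer to \cite{AM} and, in the presence of cohesive fracture, to
\cite{MR}. The case $p=1$ with a bending moment was treated by Babadjian,
Zappale and Zorgati \cite{BZZ}; a manifold valued membrane problem in $BV$ is
studied in \cite{LTZ}. The main theorem of \cite{BZZ} concerns the average of
the Cosserat vector, for a homogeneous density $W$ such that
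\begin{itemize}
\item[$(H_1)$] $\beta'|\xi|\le W(\xi)\le\beta(1+|\xi|)$;
\item[$(H_2)$] $|W^\infty(\xi)-W(\xi)|\le C(1+|\xi|^{1-r})$ for some
$r\in(0,1)$,
\end{itemize}
where $W^\infty(\xi):=\limsup_{t\to+\infty}W(t\xi)/t$ is the recession function.

In this paper we improve that theorem in three ways. We retain the full Cosserat
measure instead of its average, we remove $(H_2)$, and we replace the upper
bound in $(H_1)$ by a weaker condition which turns out to be necessary. The film
may also be layered.

Let $\omega\subset\R^2$ be a nonempty bounded open set, $I:=(-1/2,1/2)$,
$\Omega:=\omega\times I$, $Q':=I^2$ and $Q:=I^3$. We write $x=(x_\alpha,x_3)$ and
$\nabla_\e u:=(\nabla_\alpha u|\e^{-1}\nabla_3u)$. After the usual rescaling, the
part of a film of thickness $\e$ lying over $A\subset\R^2$ has the energy
\[
\I_\e(u,A):=\int_{A\times I}W(x_3,\nabla_\e u)\,dx .
\]
A body force $\e^{-1}h$ with $\int_Ih\,dx_3=0$ does the work
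$\int_\Omega g\cdot\e^{-1}\nabla_3u\,dx$, where $g=-\int_{-1/2}^{x_3}h$. Since $g$
depends on $x_3$, the average of $\e^{-1}\nabla_3u$ is not enough to pass to the
limit. We therefore define, on $BV(\Omega;\R^3)\times\M(\omega\times\bar I;\R^3)$,
\[
J_\e(u,b):=\begin{cases}
\I_\e(u,\omega)&\text{if }u\in W^{1,1}(\Omega;\R^3)\text{ and }
b=\e^{-1}\nabla_3u\,\LL^3,\\
+\infty&\text{otherwise.}
\end{cases}
\]

We now describe the limit. A pair $(\delta,\varphi)$ is called \emph{admissible}
if $\delta>0$ and $\varphi\in W^{1,1}(Q'\times I;\R^3)$ is $Q'$-periodic in
$x_\alpha$. For $F\in\R^{3\times2}$, $g\in\C(\bar I;\R^3)$ and
$m\in\M(\bar I;\R^3)$, set $\langle g,m\rangle:=\int_{\bar I}g\cdot dm$ and
\begin{align}
f_g(F)&:=\inf_{(\delta,\varphi)\text{ admissible}}
\Big\{\I_\delta(Fx_\alpha+\varphi,Q')
-\frac1\delta\int_{Q'\times I}g(x_3)\cdot\nabla_3\varphi\,dx\Big\},\label{fg}\\
\W(F,m)&:=\sup_g\big\{f_g(F)+\langle g,m\rangle\big\},\qquad
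\W^\infty(F,m):=\limsup_{t\to+\infty}\frac{\W(tF,tm)}t.\label{W}
\end{align}
For instance, if $W(\xi)=|\xi|$, then $\W(F,m)$ is the total variation of
$(F\LL^1|m)$ on $\bar I$.

Given $u\in BV(\omega;\R^3)$ and $b\in\M(\omega\times\bar I;\R^3)$, choose a finite
measure $\sigma\ge0$ on $\omega$ with $\sigma\perp\LL^2$, such that $|D_\alpha u|$
and the projection of $|b|$ on $\omega$ are absolutely continuous with respect to
$\LL^2+\sigma$. By disintegration,
\[
b=\LL^2\otimes b^a_y+\sigma\otimes b^s_y,
\qquad b^a_y,\,b^s_y\in\M(\bar I;\R^3),\quad y\in\omega .
\]
We define
\begin{equation}\label{E}
E(u,b):=\int_\omega\W\big(\nabla_\alpha u(y),b^a_y\big)\,dy
+\int_\omega\W^\infty\Big(\frac{dD^s_\alpha u}{d\sigma}(y),b^s_y\Big)\,d\sigma(y).
\end{equation}
By homogeneity this does not depend on $\sigma$. If $u\in BV(\Omega;\R^3)$ and
$D_3u\neq0$, we set $E(u,b):=+\infty$. Our main result is the following.

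\begin{Theorem}\label{main}
Let $W:I\times\R^{3\times3}\to[0,+\infty]$ be a Borel function. Assume that, for
some $0<\beta'\le\beta<+\infty$,
\begin{itemize}
\item[$(A_1)$] $W(x_3,\xi)\ge\beta'|\xi|$ for all $x_3$ and $\xi$;
\item[$(A_2)$] there is a Borel function $V:\R^{3\times3}\to[0,+\infty]$ such that,
for all $x_3$ and $\xi$, $W(x_3,\xi)\le V(\xi)$ and
\[
\Z V(\xi):=\inf_{\varphi\in W^{1,1}_0(Q;\R^3)}\int_QV(\xi+\nabla\varphi)\,dx
\le\beta(1+|\xi|).
\]
\end{itemize}
Then $J_\e$ $\Gamma$-converges to $E$ for the weak* convergence of
$BV(\Omega;\R^3)\times\M(\omega\times\bar I;\R^3)$.
\end{Theorem}

\begin{Remark}
As in \cite{BZZ}, $\Gamma$-convergence is sequential. Given $\e_j\to0^+$ and
$(u,b)$, we have $\liminf_jJ_{\e_j}(u_j,b_j)\ge E(u,b)$ whenever
$(u_j,b_j)\ws(u,b)$, and $J_{\e_j}(u_j,b_j)\to E(u,b)$ for one such sequence.
\end{Remark}

The same proof applies when only the average of $b$ is retained. Let
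\begin{equation}\label{QW}
\QW(F|c):=\inf\Big\{\I_\delta(Fx_\alpha+\varphi,Q'):\ (\delta,\varphi)
\text{ admissible},\ \frac1\delta\int_{Q'\times I}\nabla_3\varphi\,dx=c\Big\}.
\end{equation}

\begin{Theorem}\label{average}
Let $W$ be as in Theorem \ref{main}. Set $\bar J_\e(u,\bar b):=\I_\e(u,\omega)$ if
$u\in W^{1,1}(\Omega;\R^3)$ and $\bar b=\e^{-1}\int_I\nabla_3u\,dx_3$, and
$\bar J_\e(u,\bar b):=+\infty$ otherwise. Then $\bar J_\e$ $\Gamma$-converges for
the weak* convergence of $BV(\Omega;\R^3)\times\M(\omega;\R^3)$. The limit is
$+\infty$ if $D_3u\ne0$, and otherwise it equals
\begin{equation}\label{Ebar}
\int_\omega\QW\Big(\nabla_\alpha u\Big|\frac{d\bar b}{d\LL^2}\Big)dx_\alpha
+\int_\omega(\QW)^\infty\Big(\frac{dD^s_\alpha u}{d\sigma}\Big|
\frac{d\bar b^s}{d\sigma}\Big)d\sigma,
\end{equation}
where $\bar b^s$ is the Lebesgue singular part of $\bar b$ and
$\sigma=|D^s_\alpha u|+|\bar b^s|$.
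\end{Theorem}

If $\sigma$ is split into a jump part, a Cantor part and a remainder,
\eqref{Ebar} becomes the formula of \cite[Theorem 1.1]{BZZ}. That theorem
therefore holds without $(H_2)$. When $(H_2)$ does hold, we shall see that its
singular terms can be computed from the convex envelope of $W$, without any cell
problem (Proposition \ref{convex}).

Our third result shows that Theorem \ref{main} covers every coercive homogeneous
material whose membrane energy is finite on all $BV$ deformations and all
Cosserat measures.

\begin{Theorem}\label{optimal}
Let $W:\R^{3\times3}\to[0,+\infty]$ be a Borel function satisfying $(A_1)$. The
following are equivalent.
\begin{itemize}
\item[(a)] $W$ satisfies $(A_2)$ for some $\beta$.
\item[(b)] For some sequence $\e_j\to0^+$, the $\Gamma$-lower limit of $J_{\e_j}$ is
finite at every point of $BV(\omega;\R^3)\times\M(\omega\times\bar I;\R^3)$.
\item[(c)] There is $\kappa>0$ such that every Lipschitz quasiconvex function
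$q\ge0$ for which $q-W$ is bounded above is $\kappa$-Lipschitz.
\end{itemize}
\end{Theorem}

Condition (c) is easy to use. It shows that $(A_2)$ holds as soon as
$W(x_3,\xi)\le C(1+|\xi|)$ on $\{\det\xi=1\}$ (Proposition \ref{rays}). Thus $W$ may
blow up at any rate as $\det\xi\to0^+$, and may be infinite for $\det\xi\le0$ or
for $\det\xi\ne1$. These constraints are pointwise, and we make no claim about
injectivity. Assumption $(A_1)$ cannot be omitted either (Example \ref{ex}).

The proofs of Theorems \ref{main} and \ref{average} rely on convex duality in the
transverse profile, an idea used for $p>1$ in \cite{BFM2}. The function $f_g$ is
the cell formula of \cite{BFF} for the signed integrand $W-g(x_3)\cdot\xi_3$. For
each $g$ we pass to the limit in $\e$ first, and then apply the blow-up method of
\cite{ADM,FM} to a planar inequality. The recession function of $W$ never
appears. For homogeneous $W$ satisfying $(H_1)$, the removal of $(H_2)$ in
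Theorem \ref{average} parallels the relaxation results of \cite{ADM,ADR}.
Condition $(A_2)$ is the ampleness condition of \cite{AM}, with $W^{1,1}$ test
functions in place of Lipschitz ones; this change is what admits the determinant
constraints. The implication (c)$\Rightarrow$(a) uses a convex integration scheme
modelled on \cite{KRW}, where the flexibility of these constraints below the
critical exponent is established.

Section 2 collects notation and known facts. Section 3 contains two
constructions of three-dimensional deformations, which are applied to the limit
densities in Section 4. Sections 5 and 6 contain the lower and the upper bound.
Theorem \ref{optimal} and its consequences are proved in Section 7.

\section{Notations and Preliminaries}

We follow \cite{AFP} for measures and $BV$ functions. Finite Radon measures form
the space $\M$, the dual of $\C_0$, with norm $\|\cdot\|$. The Lebesgue measure of
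a set $A$ is $|A|$. We write $D_\e v:=(D_\alpha v|\e^{-1}D_3v)$, and $D^s_\e v$ for
its singular part. Functions on $\omega$ are identified with functions on
$\Omega$ independent of $x_3$. The open square with center $y$, side $\rho$ and
two sides orthogonal to $\nu\in\mathbb S^1$ is $Q'_\nu(y,\rho)$.

For a square $R$ and $v\in BV(R\times I;\R^3)$, the \emph{periodicity defect}
$P(v,R)$ is the sum, over the two pairs of opposite lateral faces of $R\times I$,
of the $L^1$ norm of the difference of the two traces. Integration along segments
gives
\begin{equation}\label{P}
P(v,R)\le2|D_\alpha v|(R\times I).
\end{equation}

Let $f$ be a Lipschitz rank one convex function on a space of matrices. Then
$h(\xi):=\sup_{\zeta,\,t>0}(f(\zeta+t\xi)-f(\zeta))/t$ is finite, subadditive and
positively $1$-homogeneous. Since the difference quotients increase along rank
one lines,
\begin{equation}\label{h}
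f(\zeta+\xi)\le f(\zeta)+h(\xi)\ \text{ for all }\zeta,\xi,\qquad
h(\xi)=f^\infty(\xi)=\lim_{t\to+\infty}\frac{f(t\xi)}t\
\text{ if }\operatorname{rank}\xi\le1 .
\end{equation}
The function $h$ is a convex variant of the majorant used in
\cite[Section 6]{BZZ}.

We shall use the following results.
\begin{itemize}
\item[(R1)] \cite[Proposition 2.2]{ADM} If $\mu$ and $\sigma\ge0$ are Radon measures
on $\omega$, then for $\sigma$-a.e.\ $y$ and every $\nu$, the ratio
$\mu(Q'_\nu(y,\rho))/\sigma(Q'_\nu(y,\rho))$ tends to $\frac{d\mu}{d\sigma}(y)$ as
$\rho\to0$.
\item[(R2)] \cite{A} If $u\in BV$, then $dD^su/d|D^su|$ has rank one
$|D^su|$-a.e.
\item[(R3)] \cite{ADM} If $q\ge0$ is Lipschitz and quasiconvex, $A$ is bounded and
open, and $u_j\in W^{1,1}(A)$ converge in $L^1$ to $u\in BV(A)$, then
\[
\liminf_j\int_Aq(\nabla u_j)\ge\int_Aq(\nabla u)
+\int_Aq^\infty\Big(\frac{dD^su}{d|D^su|}\Big)d|D^su| .
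\]
\item[(R4)] \cite{D} If $\Phi\ge0$ is Lipschitz, then $\Z\Phi$ is Lipschitz and
quasiconvex. The quasiconvexity inequality holds for periodic Lipschitz test
functions.
\item[(R5)] \cite[Theorem 1.1]{KK} Let $\Lambda=-\Lambda$ be a cone spanning
$\R^{3\times3}$. Let $f:\R^{3\times3}\to\R$ be positively $1$-homogeneous and convex
on all lines with direction in $\Lambda$. Then for each $\xi\in\Lambda$ there is a
linear function $\ell\le f$ with $\ell(\xi)=f(\xi)$.
\end{itemize}

We call a function on a bounded open set $U\subset\R^N$ \emph{piecewise affine} if
it is affine on each of countably many disjoint open coordinate cubes covering
$U$ up to a null set. The next fact is standard.

\begin{Lemma}\label{PA}
For $v\in W^{1,1}(U;\R^3)$ and $\eta>0$ there is a piecewise affine
$v'\in v+W^{1,1}_0(U;\R^3)$ with $\|v'-v\|_{W^{1,1}}<\eta$.
\end{Lemma}

\begin{proof}
For a.e.\ $x$, the first order Taylor polynomial $T_x$ of $v$ satisfies
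$\int(r^{-1}|v-T_x|+|\nabla v-\nabla T_x|)=o(r^N)$, the integral being over the
cube of center $x$ and side $r$. By Vitali's theorem, finitely many disjoint such
cubes, with arbitrarily small relative error, cover half of $U$. Using cut-off
functions, replace $v$ by $T_x$ on the concentric cubes of side $r/2$. This
perturbation is arbitrarily small in $W^{1,1}_0$, and makes $v$ affine on cubes
filling at least a fraction $2^{-N-1}$ of $U$. Repeat in the complement of their
closures, with summable errors.
\end{proof}

Theorems \ref{main} and \ref{average} will be proved together. In Sections 3--6
we assume $(A_1)$ and $(A_2)$, and we fix a closed linear subspace $X$ of
$\C(\bar I;\R^3)$. \emph{The supremum in \eqref{W} is then taken over $g\in X$}, and
$\W^\infty$ and $E$ are defined accordingly. We write $(u_j,b_j)\to_X(u,b)$ if
$u_j\to u$ in $L^1(\Omega;\R^3)$ and
\[
\int_{\omega\times\bar I}\zeta(x_\alpha)g(x_3)\cdot d(b_j-b)\to0
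\qquad\text{for all }\zeta\in\C_0(\omega),\ g\in X .
\]
By $(A_1)$, sequences with bounded energy are bounded in $BV\times\M$. For such
sequences, $\to_X$ is the convergence of Theorem \ref{main} when
$X=\C(\bar I;\R^3)$. It is the convergence of Theorem \ref{average} when $X=\R^3$ is
the space of constants.

\section{Properties of the three-dimensional energies}

Since $W$ may be infinite, cut-off arguments are not available. We show instead
that deformations can be cut and pasted, at a price proportional to the jumps
created. Set $\widehat W(x_3,\xi):=\min\{W(x_3,\xi),\beta(1+|\xi|)\}$ and
\[
\hI_\e(v,A):=\int_{A\times I}\widehat W(x_3,\nabla_\e v)\,dx
+\beta|D^s_\e v|(A\times I),\qquad v\in BV(A\times I;\R^3).
\]
Then $\hI_\e(v,A)\ge\beta'|D_\e v|(A\times I)$, and $\hI_\e\le\I_\e$ on $W^{1,1}$.

For $U\subset\R^3$ bounded and open, let $BV_0(U)$ consist of those
$z\in BV(\R^3;\R^3)$ which vanish outside $U$ and satisfy
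$|Dz|(\R^3\setminus U)=0$. This space is closed for the $BV$ norm. It contains
$W^{1,1}_0(U;\R^3)$ and all $BV$ functions compactly supported in $U$. Its elements
satisfy $Dz(U)=0$, and they have zero trace if $U$ is a box.

\begin{Lemma}\label{repair}
Let $A\subset\R^2$ be bounded and open, $\e>0$ and $v\in BV(A\times I;\R^3)$. There
are $z_k\in BV_0(A\times I)$ such that $z_k\ws0$ in $BV(\R^3;\R^3)$,
$v+z_k\in W^{1,1}(A\times I;\R^3)$ and
\[
\limsup_k\I_\e(v+z_k,A)\le\hI_\e(v,A).
\]
In particular, $\int\psi\cdot dD_3z_k\to0$ for all
$\psi\in\C(\bar A\times\bar I;\R^3)$.
\end{Lemma}

\begin{proof}
The length of $I$ plays no role, so by rescaling $x_3$ we may take $\e=1$. Let $B$
be the union of a Lebesgue null Borel set carrying $D^sv$ and of the set
$\{W(x_3,\nabla v)>\beta(1+|\nabla v|)\}$. With $\lambda:=\beta(\LL^3+|Dv|)$ we have
\[
\hI_1(v,A)=\int_{(A\times I)\setminus B}W(x_3,\nabla v)\,dx+\lambda(B).
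\]
Given $\eta>0$, choose an open set $U$ with $B\subset U\subset A\times I$ and
$\lambda(U\setminus B)<\eta$. We modify $v$ three times in $U$.

First, let $v_1=\sum_i\varrho_i*(\psi_iv)$ be the smooth approximation of
\cite[Theorem 3.9]{AFP}, where $\{\psi_i\}$ is a partition of unity in $U$. The
mollifiers can be chosen so that $\|v_1-v\|_{L^1(U)}<\eta$,
$\int_U|\nabla v_1|\le|Dv|(U)+\eta$, and the $BV$ norm of
$\varrho_i*(\psi_iv)-\psi_iv$ is at most $2\int\psi_i\,d|Dv|+\eta2^{-i}$. Hence
$v_1-v\in BV_0(U)$.

Second, Lemma \ref{PA} gives $v_2\in v_1+W^{1,1}_0(U;\R^3)$, at distance less than
$\eta$ from $v_1$, with constant gradients $\xi_i$ on cubes $Q_i$.

Third, choose $\varphi_i\in W^{1,1}_0(Q;\R^3)$ with
$\int_QV(\xi_i+\nabla\varphi_i)\le\beta(1+|\xi_i|)+\eta$. Divide $Q_i$ into congruent
cubes and add to $v_2$ a rescaled copy of $\varphi_i$ in each of them. If the
subdivision is fine enough, the change on $Q_i$ has $L^1$ norm less than
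$\eta2^{-i}$. Since $V\ge\beta'|\cdot|$, the series of these changes converges in
$W^{1,1}_0(U;\R^3)$.

The total modification $z$ belongs to $BV_0(U)$, and $\|z\|_{L^1}\le3\eta$. The
measure $D(v+z)$ is absolutely continuous on $U$. Outside $U$ it equals
$Dv=\nabla v\,\LL^3$. Thus $v+z\in W^{1,1}$ and
\[
\I_1(v+z,A)\le\int_{(A\times I)\setminus U}W(x_3,\nabla v)\,dx+\lambda(U)+C\eta
\le\hI_1(v,A)+(C+1)\eta .
\]
By $(A_1)$, $|Dz|(\R^3)$ stays bounded as $\eta\to0$, which completes the proof.
\end{proof}

As a consequence,
\begin{equation}\label{fgBV}
f_g(F)=\inf\Big\{\hI_\delta(Fx_\alpha+\varphi,Q')
-\frac1\delta\int_{Q'\times I}g\cdot dD_3\varphi\Big\},
\end{equation}
the infimum being over $\delta>0$ and $\varphi\in BV(Q'\times I;\R^3)$ with
$P(\varphi,Q')=0$. Since $D_3z_k(Q'\times I)=0$, the same competitors and the energy
$\hI_\delta$ may be used in \eqref{QW}, with the constraint
$\delta^{-1}D_3\varphi(Q'\times I)=c$.

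For a square $R$, $\delta>0$ and $\varphi\in W^{1,1}(R\times I;\R^3)$, define the
transverse profile
\[
m_{\delta,\varphi}:=\Big(\frac1{\delta|R|}\int_R\nabla_3\varphi\,dx_\alpha\Big)
\LL^1\in\M(\bar I;\R^3).
\]

\begin{Lemma}\label{tile}
Let $R$, $\delta$, $\varphi$ be as above, with $R$ of any orientation. Let
$F\in\R^{3\times2}$ and let $A$ be an open polygon. There are
$\varphi_\e\in BV(A\times I;\R^3)$, vanishing near $\partial A\times I$, such that as
$\e\to0$ we have $\varphi_\e\to0$ in $L^1$,
$\e^{-1}D_3\varphi_\e\ws(\LL^2\res A)\otimes m_{\delta,\varphi}$ in
$\M(\bar A\times\bar I;\R^3)$, and
\[
\limsup_{\e\to0}\hI_\e(Fx_\alpha+\varphi_\e,A)
\le\frac{|A|}{|R|}\big(\I_\delta(Fx_\alpha+\varphi,R)+\beta P(\varphi,R)\big).
\]
\end{Lemma}

\begin{proof}
Extend $\varphi$ by $R$-periodicity and put $s:=\e/\delta$. Define
$\varphi_\e(x):=s\varphi(x_\alpha/s,x_3)$ over those rescaled period cells which are
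compactly contained in $A$, and $\varphi_\e:=0$ elsewhere. There are at most
$|A|/(s^2|R|)$ such cells, and in them
$\nabla_\e\varphi_\e(x)=(\nabla_\delta\varphi)(x_\alpha/s,x_3)$. Each cell contributes
at most $s^2\I_\delta(Fx_\alpha+\varphi,R)$ to the bulk energy. The jumps between
cells have mass at most $s^2P(\varphi,R)$ per cell. There are $O(1/s)$ outer faces,
each with a jump of mass $O(s^2)$. The uncovered area is $O(s)$, and there
$\widehat W\le\beta(1+|F|)$. This proves the estimate. The two convergences follow
from periodicity.
\end{proof}

\section{Properties of the energy densities}

\subsection{The cell problem with a transverse load}

Let $G:=\{g\in X:f_g\not\equiv-\infty\}$ and $L:=2\beta$. Since $f_0\ge0$, we have
$0\in G$.

\begin{Proposition}\label{propfg}
Let $g\in X$ and $F\in\R^{3\times2}$.
\begin{itemize}
\item[(i)] For every square $R$, every $\e>0$ and every
$v\in W^{1,1}(R\times I;\R^3)$,
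\begin{equation}\label{cell}
|R|f_g(F)\le\I_\e(v,R)-\frac1\e\int_{R\times I}g\cdot\nabla_3v\,dx
+\beta P(v-Fx_\alpha,R).
\end{equation}
\item[(ii)] $f_g(F)+\langle g,m\rangle\le\beta(1+|F|+\|m\|)$ for all
$m\in\M(\bar I;\R^3)$.
\item[(iii)] If $g\in G$, then $\|g\|_\infty\le\beta$, and $f_g$ is finite,
$L$-Lipschitz and quasiconvex.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Apply Lemma \ref{tile} to the pair $(\e,v-Fx_\alpha)$ with $A=Q'$, and use the
resulting functions in \eqref{fgBV}.

(ii) If $m=\psi'\LL^1$ with $\psi\in W^{1,1}(I;\R^3)$, take $\delta=1$ and
$\varphi=\psi(x_3)$ in \eqref{fgBV}. Every $m$ is a weak* limit of such measures of
norm at most $\|m\|$.

(iii) Use \eqref{cell} with $R=Q'$, $\e=\delta$ and $v=F'x_\alpha+\varphi$, where
$(\delta,\varphi)$ is admissible. This gives $f_g(F)\le f_g(F')+L|F-F'|$. Together
with (ii), it shows that $f_g$ is finite and Lipschitz. Replacing $m$ by $tm$ in
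(ii) and letting $t\to+\infty$ gives $\|g\|_\infty\le\beta$.

Next let $\phi\in W^{1,\infty}_0(Q';\R^3)$ have constant gradients $F_i$ on the
triangles $A_i$ of a finite triangulation. In each $A_i$, apply Lemma \ref{tile} to
an almost optimal pair for $f_g(F+F_i)$, obtaining $\varphi^i_\e$. Test
\eqref{fgBV} with $(\e,\phi+\sum_i\varphi^i_\e)$ and let $\e\to0$. We obtain
$f_g(F)\le\sum_i|A_i|f_g(F+F_i)$. By density, $f_g$ is quasiconvex.
\end{proof}

\subsection{The bulk and singular energy densities}

Proposition \ref{propfg} gives
\begin{equation}\label{Wlip}
0\le\W(F,m)\le\beta(1+|F|+\|m\|),\qquad
|\W(F,m)-\W(F',m')|\le L|F-F'|+\beta\|m-m'\| .
\end{equation}
The set $\{(g,f_g):g\in G\}$ is separable for locally uniform convergence. Hence
there is a countable set $G_0\subset G$ such that, for all $F$ and $m$,
\begin{equation}\label{sup}
\W(F,m)=\sup_{g\in G_0}\{f_g(F)+\langle g,m\rangle\}.
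\end{equation}

\begin{Proposition}\label{propW}
Let $F\in\R^{3\times2}$ and $m\in\M(\bar I;\R^3)$.
\begin{itemize}
\item[(i)] If $\operatorname{rank}F\le1$, then
\begin{equation}\label{supinf}
\W^\infty(F,m)=\sup_{g\in G_0}\{f_g^\infty(F)+\langle g,m\rangle\}.
\end{equation}
\item[(ii)] Consider the pairs
$\big(m_{\delta,\varphi},\I_\delta(Fx_\alpha+\varphi,Q')\big)$, with $(\delta,\varphi)$
admissible and of finite energy. There are finite convex combinations
$(m_k,w_k)$ of these pairs such that $w_k\to\W(F,m)$ and
$\langle g,m_k\rangle\to\langle g,m\rangle$ for all $g\in X$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The inequality $\ge$ follows from \eqref{sup}. Conversely, \eqref{h} gives
$f_g(tF)\le f_g(0)+tf_g^\infty(F)\le\beta+tf_g^\infty(F)$ for all $g\in G_0$. Add
$t\langle g,m\rangle$, take the supremum, divide by $t$ and let $t\to+\infty$.

(ii) For $m'\in X^*$, let $\Theta(m')$ be the infimum of $w$ over the convex
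combinations $(m'',w)$ such that $m''$ restricts to $m'$ on $X$. The function
$\Theta$ is convex, and it is not identically $+\infty$ because $f_0(F)<+\infty$.
By $(A_1)$, $\Theta\ge\beta'\|\cdot\|_{X^*}$. Its conjugate at $g\in X$ is
$-f_g(F)$. By the Fenchel--Moreau theorem, $\W(F,\cdot)$ is the weak* lower
semicontinuous envelope of $\Theta$. The sublevel sets of $\Theta$ are bounded,
hence weak* metrizable, so the envelope is attained along sequences.
\end{proof}

Formulas \eqref{sup} and \eqref{supinf}, with (R2), also show that the integrands
in \eqref{E} are measurable.

\begin{Proposition}\label{ident}
If $X=\R^3$, then $\W(F,m)=\QW(F|m(\bar I))$.
\end{Proposition}

\begin{proof}
For constant $g$ we have $f_g(F)=\inf_c\{\QW(F|c)-g\cdot c\}$. It is therefore
enough to prove that $\QW(F|\cdot)$ is finite and convex. We use $BV$ competitors,
as explained after \eqref{fgBV}. The choice $\varphi=0$ shows that
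$\QW(F|0)<+\infty$. Adding $\delta c'\chi_{\{x_3>0\}}$ to a competitor shows that
$\QW(F|c+c')\le\QW(F|c)+\beta|c'|$. So $\QW(F|\cdot)$ is finite and continuous.
Finally, apply Lemma \ref{tile} in the two halves of $Q'$ to almost optimal pairs
for $c_1$ and $c_2$. Letting $\e\to0$ and using the continuity gives midpoint
convexity.
\end{proof}

In view of this proposition, applied with $b=\bar b\otimes\LL^1$, Theorems
\ref{main} and \ref{average} both follow from Lemmas \ref{lower} and \ref{upper}
below.

\section{Proof of the lower bound}

\begin{Lemma}\label{lower}
If $\e_j\to0^+$ and $(u_j,b_j)\to_X(u,b)$, then
$\liminf_jJ_{\e_j}(u_j,b_j)\ge E(u,b)$.
\end{Lemma}

\begin{proof}
Passing to a subsequence, we may assume that the energies are finite and have a
finite limit, and that $\sum_j\|u_j-u\|_{L^1}<+\infty$. By $(A_1)$, $D_3u=0$. We may
also assume that the measures $\mu_j:=\I_{\e_j}(u_j,\cdot)$ converge weakly* in
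$\M(\omega)$ to some $\mu$. Set $F^s:=dD^s_\alpha u/d\sigma$. By (R2),
$\operatorname{rank}F^s\le1$ $\sigma$-a.e. We claim that, for every $g\in G_0$,
\begin{align}
\frac{d\mu}{d\LL^2}(y)&\ge f_g(\nabla_\alpha u(y))+\langle g,b^a_y\rangle
&&\text{for $\LL^2$-a.e. }y,\label{mua}\\
\frac{d\mu}{d\sigma}(y)&\ge f_g^\infty(F^s(y))+\langle g,b^s_y\rangle
&&\text{for $\sigma$-a.e. }y.\label{mus}
\end{align}
As $G_0$ is countable, \eqref{sup} and \eqref{supinf} then give
$E(u,b)\le\mu(\omega)\le\lim_j\mu_j(\omega)$.
\end{proof}

To prove the claim, fix $g\in G_0$ and set
\[
\mu^g_j(B):=\mu_j(B)-\int_{B\times I}g\cdot db_j,\qquad
\mu^g:=\mu-\langle g,b^a_y\rangle\LL^2-\langle g,b^s_y\rangle\sigma .
\]
Then $\mu^g_j\ws\mu^g$ and $|\mu^g_j|\le(1+\beta/\beta')\mu_j$. Fix $y$ and $\nu$, and
write $R_\rho:=Q'_\nu(y,\rho)$. For a.e.\ small $\rho$ we have
$\mu(\partial R_\rho)=0$, so that $\mu^g_j(R_\rho)\to\mu^g(R_\rho)$. By Fubini's
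theorem, for a.e.\ small $\rho$ the traces of $u_j$ on $\partial R_\rho\times I$
converge in $L^1$ to that of $u$. Thus \eqref{cell} yields
\begin{equation}\label{planar}
\rho^2f_g(F)\le\mu^g(R_\rho)+\beta P(u-Fx_\alpha,R_\rho)
\qquad\text{for a.e.\ small $\rho$ and all $F$.}
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{mua}.}
Take $\nu=e_2$ and $F=\nabla_\alpha u(y)$. For $\LL^2$-a.e.\ $y$, \eqref{P} gives
$P(u-Fx_\alpha,R_\rho)\le2|D_\alpha u-F\LL^2|(R_\rho)=o(\rho^2)$. Divide
\eqref{planar} by $\rho^2$ and let $\rho\to0$.\qed

\medskip\noindent\textbf{Proof of \eqref{mus}.}
Write $F^s(y)=a\otimes\nu$, where $a=0$ is allowed. Apply (R1) to $\mu^g$, to
$\LL^2$, and to the measures $|D_\alpha u-F\sigma|$ with $F$ rational. For
$\sigma$-a.e.\ $y$ we get, as $r\to0$,
\[
\frac{\mu^g(R_r)}{\sigma(R_r)}\to\frac{d\mu}{d\sigma}(y)-\langle g,b^s_y\rangle,
\qquad\frac{\sigma(R_r)}{r^2}\to+\infty,
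\]
and
\[
\theta(r):=|D_\alpha u-(a\otimes\nu)\sigma|(R_r)=o(\sigma(R_r)).
\]
There are arbitrarily small $r$ with $\sigma(R_r)\le4\sigma(R_{r/2})$, since
otherwise $\sigma(R_r)/r^2$ would be bounded along a dyadic sequence. Fix such an
$r$, and choose coordinates in which $y=0$ and $\nu=e_2$. Then
$|D_1u|(R_r)\le\theta(r)$.

Let $T(s)$ be the variation of $u(\cdot,s)$ on $(-r/2,r/2)$. Since
$\int_{-r/2}^{r/2}T\,ds\le\theta(r)$, we can choose $\rho\in(r/2,r)$ such that
\eqref{planar} holds, the slices $u(\cdot,\pm\rho/2)$ give the traces of $u$, and
\[
T(\rho/2)+T(-\rho/2)\le4\theta(r)/r .
\]
Put $t:=\sigma(R_\rho)/\rho^2$ and $F:=t\,a\otimes e_2$. The faces orthogonal to
$e_1$ contribute at most $|D_1u|(R_\rho)\le\theta(r)$ to $P(u-Fx_\alpha,R_\rho)$. The
other two contribute the $L^1(-\rho/2,\rho/2)$ norm of
\[
d(x_1):=u(x_1,\rho/2)-u(x_1,-\rho/2)-t\rho a .
\]
We have $|\int d\,dx_1|=|D_2u(R_\rho)-a\sigma(R_\rho)|\le\theta(r)$, and the variation
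of $d$ is at most $4\theta(r)/r$. Hence $\|d\|_{L^1}\le5\theta(r)$. Dividing
\eqref{planar} by $\sigma(R_\rho)\ge\sigma(R_r)/4$, we obtain
\[
\frac{f_g(t\,a\otimes\nu)}t\le\frac{\mu^g(R_\rho)}{\sigma(R_\rho)}
+24\beta\frac{\theta(r)}{\sigma(R_r)} .
\]
As $r\to0$ we have $t\to+\infty$, and by \eqref{h} the left side tends to
$f_g^\infty(a\otimes\nu)$.\qed

\section{The upper bound}

\begin{Lemma}\label{upper}
Let $\e_j\to0^+$, $u\in BV(\omega;\R^3)$ and $b\in\M(\omega\times\bar I;\R^3)$. There
is a sequence $(u_j,b_j)\to_X(u,b)$ with $\limsup_jJ_{\e_j}(u_j,b_j)\le E(u,b)$.
\end{Lemma}

\begin{proof}
Let $\{\zeta_k\}$ and $\{g_l\}$ be dense in the unit balls of $\C_0(\omega)$ and
$X$. On sequences with $\|b_j\|$ bounded, $\to_X$ is induced by the pseudometric
\[
\mathsf d\big((u,b),(u',b')\big):=\|u-u'\|_{L^1}
+\sum_{k,l}2^{-k-l}\Big|\int\zeta_kg_l\cdot d(b-b')\Big| .
\]
Define
\[
J''(u,b):=\inf\Big\{\limsup_j\hI_{\e_j}(v_j,\omega):\ v_j\in BV(\Omega;\R^3),\
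\mathsf d\big((v_j,\e_j^{-1}D_3v_j),(u,b)\big)\to0\Big\}.
\]
By a diagonal argument, $J''$ is $\mathsf d$-lower semicontinuous, and the infimum
is attained when it is finite. By Lemma \ref{repair}, applied for each $j$, it is
enough to prove $J''\le E$.

\medskip\textbf{Step 1.}
Suppose that $u\in W^{1,1}(\omega;\R^3)$ has constant gradients $F_i$ on finitely
many disjoint open rectangles $A_i\subset\omega$, and that
$b=\sum_i(\LL^2\res A_i)\otimes m_i$. We claim that
\begin{equation}\label{step1}
J''(u,b)\le\sum_i|A_i|w_i
+\beta\int_{\omega\setminus\bigcup_iA_i}(1+|\nabla_\alpha u|)\,dx_\alpha
\end{equation}
with $w_i=\W(F_i,m_i)$.

If instead $(m_i,w_i)$ is one of the pairs in Proposition \ref{propW}(ii), with
$F=F_i$, then \eqref{step1} follows by adding to $u$ the functions of Lemma
\ref{tile}. Suppose next that $(m_i,w_i)$ is a convex combination of such pairs.
Cut $A_i$ into $n$ equal strips, and each strip into substrips with the
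proportions of the combination. Apply the previous case and let $n\to+\infty$,
using the lower semicontinuity of $J''$. The claim now follows from Proposition
\ref{propW}(ii) and lower semicontinuity again.

\medskip\textbf{Step 2.}
Suppose that $u\in W^{1,1}(\omega;\R^3)$ and $b=\LL^2\otimes m_x$, where
$x\in\omega\mapsto m_x$ is norm continuous and $\int_\omega\|m_x\|\,dx<+\infty$.
Given $\eta>0$, take $u'$ from Lemma \ref{PA}. Keep finitely many of its squares,
so that the integral of $1+|\nabla_\alpha u'|+\|m_x\|$ over the rest of $\omega$ is
less than $\eta$. By subdividing these squares, we find $m'_x$, constant on each of
finitely many subsquares and zero elsewhere, with
$\int_\omega\|m_x-m'_x\|\,dx<2\eta$. By \eqref{step1} and \eqref{Wlip},
$J''(u',\LL^2\otimes m'_x)\le E(u,b)+C\eta$. Letting $\eta\to0$ gives
$J''(u,b)\le E(u,b)$.

\medskip\textbf{Step 3.}
Let $(u,b)$ be arbitrary. In this step $x$ and $y$ are points of $\omega$, we drop
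the index $\alpha$, and $F^s:=dD^su/d\sigma$. The map $y\mapsto b^a_y$ is only
weakly* measurable and in general cannot be approximated in norm. We shall use
\eqref{sup} instead.

Let $\{\psi_i\}_{i\ge1}\subset\C^\infty_c(\omega)$ be a locally finite partition of
unity, and let $\eta>0$. Choose even mollifiers $\varrho_i\ge0$, of radius less than
$\eta$ and than $\frac12\operatorname{dist}(\operatorname{supp}\psi_i,\partial\omega)$,
such that each of the quantities
\begin{gather*}
\|\varrho_i*\psi_i-\psi_i\|_\infty,\qquad
\int(\psi_i+|\nabla\psi_i|)\,|\varrho_i*u-u|\,dx,\\
\iint\psi_i(x)\varrho_i(x-y)|\nabla u(x)-\nabla u(y)|\,dx\,dy
\end{gather*}
is at most $\eta2^{-i}$. The kernel $K(x,y):=\sum_i\psi_i(x)\varrho_i(x-y)$ satisfies
\begin{equation}\label{K}
\int_\omega K(x,y)\,dy=1,\qquad\Big|\int_\omega K(x,y)\,dx-1\Big|\le\eta .
\end{equation}
Define
\[
u_\eta:=\sum_i\psi_i\,(\varrho_i*u),\qquad
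m_x:=\int_\omega K(x,y)b^a_y\,dy+\int_\omega K(x,y)b^s_y\,d\sigma(y),
\]
the integrals being understood weakly*, and let $b_\eta:=\LL^2\otimes m_x$. Since
$\|m_x-m_{x'}\|\le\|b\|\sup_y|K(x,y)-K(x',y)|$, Step 2 applies to
$(u_\eta,b_\eta)$. Moreover $(u_\eta,b_\eta)\to_X(u,b)$ as $\eta\to0$, with
$\|b_\eta\|\le(1+\eta)\|b\|$. Indeed $\int K(x,\cdot)\zeta(x)\,dx\to\zeta$ uniformly
for each $\zeta\in\C_0(\omega)$.

As $\sum_i\nabla\psi_i=0$, we have
\[
\nabla u_\eta(x)=\nabla u(x)+\int_\omega K(x,y)F^s(y)\,d\sigma(y)+e_\eta(x),
\qquad\|e_\eta\|_{L^1}\le2\eta .
\]
Let $g\in G_0$. Use \eqref{h} for $f_g$, Jensen's inequality for the associated
sublinear function $h$, and $\operatorname{rank}F^s\le1$. This gives
\[
f_g(\nabla u_\eta(x))\le f_g(\nabla u(x))
+\int_\omega K(x,y)f_g^\infty(F^s(y))\,d\sigma(y)+L|e_\eta(x)| .
\]
By \eqref{K} we also have
\[
f_g(\nabla u(x))\le\int_\omega K(x,y)
\big(f_g(\nabla u(y))+L|\nabla u(x)-\nabla u(y)|\big)\,dy .
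\]
Add $\langle g,m_x\rangle$ and take the supremum over $G_0$. By \eqref{sup} and
\eqref{supinf},
\begin{align*}
\W(\nabla u_\eta(x),m_x)\le{}&\int_\omega K(x,y)
\big(\W(\nabla u(y),b^a_y)+L|\nabla u(x)-\nabla u(y)|\big)\,dy\\
&+\int_\omega K(x,y)\W^\infty(F^s(y),b^s_y)\,d\sigma(y)+L|e_\eta(x)| .
\end{align*}
Integration in $x$ yields
$J''(u_\eta,b_\eta)\le E(u_\eta,b_\eta)\le(1+\eta)E(u,b)+3L\eta$. We conclude by
letting $\eta\to0$.
\end{proof}

\section{Optimality of the assumptions}

In this section $W$ does not depend on $x_3$. Then $(A_2)$ just means
$\Z W\le\beta(1+|\cdot|)$.

\subsection{Proof of Theorem \ref{optimal}}

The implication (a)$\Rightarrow$(b) follows from Theorem \ref{main} and
\eqref{Wlip}.

\medskip\noindent\textbf{Proof of (b)$\Rightarrow$(c).}
Fix a coordinate square $S\subset\subset\omega$. We use (b) only at the nine points
\[
\big(0,\pm e_i\,\HH^2\res(\omega\times\{0\})\big),\qquad(e_i\chi_S,0),
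\qquad i=1,2,3 .
\]
For each of them fix an approximating sequence, along a subsequence of
$\{\e_j\}$, with energies at most $\kappa_0<+\infty$. Let $q\ge0$ be quasiconvex and
$L_q$-Lipschitz, with $q\le W+C_q$ and $C_q\ge0$. By \eqref{h}, it suffices to bound
the numbers $q^\infty(\pm e_i\otimes e_k)$ independently of $q$.

\medskip\textbf{Step 1: $k=3$.}
Let $e=\pm e_i$, and let $(u_j,b_j)$ be the sequence with
$b_j\ws e\,\HH^2\res(\omega\times\{0\})$. We may assume that
$|\nabla_{\e_j}u_j|\LL^3\ws\lambda$ in $\M(\bar\Omega)$. Fix a disc
$D\subset\subset\omega$, independent of $q$, with $\lambda(\partial D\times\bar I)=0$.
Let $N\ge1$, and let $r\in(0,1/4)$ satisfy $\lambda(\{|x_3|=r\})=0$. Set
\[
\tau_j:=\int_{\Omega\cap\{r<|x_3|<2r\}}|\nabla_{\e_j}u_j|\,dx,\qquad
\tau(r):=\lambda(\{r\le|x_3|\le2r\}).
\]
Then $\limsup_j\tau_j\le\tau(r)$, and $\tau(r)\to0$ as $r\to0$.

By Fubini's theorem there is $s_j\in(r,2r)$ such that the traces
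$u_j(\cdot,\pm s_j)$ belong to $W^{1,1}(\omega;\R^3)$ and
\[
\int_\omega T_j\,dx_\alpha\le\frac{\tau_j}r,\qquad\text{where }
T_j:=|\nabla_\alpha u_j(\cdot,s_j)|+|\nabla_\alpha u_j(\cdot,-s_j)| .
\]
Take a grid of coordinate squares of side $Nr\e_j$. Let $R$ range over those
contained in $D$, and let $D_j$ be their union. Averaging over translations, we
can place the grid so that the traces of $u_j$ and $u_j(\cdot,s_j)$ on its walls
are given by restriction, $u_j$ is absolutely continuous on almost every vertical
segment of the walls, and
\begin{equation}\label{grid}
\sum_R\int_{\partial R\times I}|\nabla_3u_j|\,d\HH^2
\le\frac4{Nr\e_j}\int_\Omega|\nabla_3u_j|\,dx\le\frac{4\kappa_0}{\beta'Nr}.
\end{equation}

Put $B_R:=R\times(-s_j,s_j)$ and
\[
d_j:=\frac{u_j(\cdot,s_j)-u_j(\cdot,-s_j)}{\e_j},\qquad
c_R:=\frac{b_j(B_R)}{|B_R|}=\frac1{2s_j|R|}\int_Rd_j\,dx_\alpha .
\]
Extend $u_j-\e_jx_3c_R$ from $B_R$ periodically in all three variables, and mollify
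it. After rescaling $x_3$, the result is a periodic test function for the
quasiconvexity of $q$. Letting the mollification radius tend to zero, we get
\begin{equation}\label{box}
|B_R|\,q(0|c_R)\le\int_{B_R}q(\nabla_{\e_j}u_j)\,dx
+L_q\Big(\int_R|d_j-2s_jc_R|\,dx_\alpha+P_R\Big),
\end{equation}
where $P_R$ is the periodicity defect of $u_j$ on the lateral faces of $B_R$.
Poincar\'e's inequality gives $\int_R|d_j-2s_jc_R|\le CNr\int_RT_j$. To estimate
$P_R$, write $u_j=u_j(\cdot,s_j)+(u_j-u_j(\cdot,s_j))$. Applying \eqref{P} to the
first term and integrating the second vertically, we find
\[
P_R\le4s_j\int_RT_j\,dx_\alpha+2s_j\int_{\partial R\times I}|\nabla_3u_j|\,d\HH^2 .
\]
Now sum \eqref{box} over $R$, using \eqref{grid} and the convexity of $q(0|\cdot)$:
\[
2s_j|D_j|\;q\Big(0\Big|\frac{b_j(D_j\times(-s_j,s_j))}{2s_j|D_j|}\Big)
\le\kappa_0+4r|D|C_q+CL_q\Big(N\tau_j+\frac1N\Big).
\]
Here $C$ does not depend on $j$, $r$ or $N$.

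By the choice of $D$ and $r$, we have $|D_j|\to|D|$ and
$b_j(D_j\times(-r,r))\to|D|e$. Hence
$\limsup_j\big|b_j(D_j\times(-s_j,s_j))-|D_j|e\big|\le\tau(r)$. If $s\in[r,2r]$ is a
limit point of $\{s_j\}$, it follows that
\[
2s|D|\;q\Big(0\Big|\frac e{2s}\Big)
\le\kappa_0+4r|D|C_q+CL_q\Big(N\tau(r)+\frac1N\Big).
\]
Let $r\to0$ and then $N\to+\infty$. The terms containing $C_q$ and $L_q$ disappear,
and $q^\infty(0|e)\le\kappa_0/|D|$.

\medskip\textbf{Step 2: $k=1,2$.}
The function $\bar q(F):=q(F|0)$ is quasiconvex on $\R^{3\times2}$, by (R4) with test
functions independent of $x_3$. By Step 1, \eqref{h} and $(A_1)$, for all $F$ and
$c$,
\[
\bar q(F)\le q(F|c)+\frac{\sqrt3\,\kappa_0}{|D|}|c|\le\kappa_1W(F|c)+C_q,
\]
with $\kappa_1$ independent of $q$ (the same disc $D$ can be used for the six
sequences). Let $u_j\to e_i\chi_S$ be the sequence fixed above. Along a
subsequence, $u_j(\cdot,x_3)\to e_i\chi_S$ in $L^1(\omega;\R^3)$ for a.e.\ $x_3$. Let
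$A\subset\omega$ be a neighborhood of $\partial S$. By (R3) and Fatou's lemma,
\[
|S|^{1/2}\sum_{k=1}^2\big(q^\infty(e_i\otimes e_k)+q^\infty(-e_i\otimes e_k)\big)
\le\liminf_j\int_{A\times I}\bar q(\nabla_\alpha u_j)\,dx
\le\kappa_1\kappa_0+C_q|A| .
\]
All terms on the left are nonnegative. Letting $|A|\to0$ gives the required
bound.\qed

\medskip\noindent\textbf{Proof of (c)$\Rightarrow$(a).}
Set $c_0:=1+1/\beta'$ and $\kappa':=c_0\kappa$. For $\zeta,\zeta'\in\R^{3\times3}$ let
\[
\gamma(\zeta,\zeta'):=1+W(\zeta')+|\zeta'-\zeta|\quad\text{if }\zeta'\ne\zeta,
\qquad\gamma(\zeta,\zeta):=0 .
\]
The constant $1$ will make up for the lack of lower semicontinuity of $W$. For
fixed $\zeta$, define
\[
\Phi(\xi):=\inf_{\zeta'}\{\gamma(\zeta,\zeta')+4\kappa'|\xi-\zeta'|\}.
\]
This function is nonnegative and Lipschitz, $\Phi(\zeta)=0$, and
$\Phi\le c_0W+1+|\zeta|$. By (R4), condition (c) applies to $c_0^{-1}\Z\Phi$.
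Therefore $\Z\Phi(\xi)\le\kappa'|\xi-\zeta|$.

By Lemma \ref{PA}, for all $\xi$ and $\zeta$ we can thus find a piecewise affine
$\varphi\in W^{1,1}_0(Q;\R^3)$ and a map $\zeta':Q\to\R^{3\times3}$, constant on each
of the cubes of $\varphi$, such that
\begin{equation}\label{onestep}
\int_Q\big(\gamma(\zeta,\zeta')+4\kappa'|\xi+\nabla\varphi-\zeta'|\big)\,dx
\le2\kappa'|\xi-\zeta| .
\end{equation}
If $\xi=\zeta$, we take $\varphi=0$ and $\zeta'=\zeta$. The triangle inequality gives
$\int_Q|\nabla\varphi|\le(2\kappa'+2)|\xi-\zeta|$.

Condition (c) excludes $W\equiv+\infty$, so fix $\zeta_0$ with $W(\zeta_0)<+\infty$.
Given $\xi$, start from $\varphi_0=0$ and the constant map $\zeta_0$. Suppose that
$\xi+\nabla\varphi_n$ and $\zeta_n$ are constant on each of countably many cubes
filling $Q$. In each cube, insert a rescaled copy of the construction
\eqref{onestep} for these two values. This defines
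$\varphi_{n+1}\in W^{1,1}_0(Q;\R^3)$ and $\zeta_{n+1}$. The errors
$\eta_n:=\int_Q|\xi+\nabla\varphi_n-\zeta_n|\,dx$ satisfy
\[
\eta_{n+1}\le\frac{\eta_n}2,\qquad
\int_Q\gamma(\zeta_n,\zeta_{n+1})\,dx\le2\kappa'\eta_n,\qquad
\int_Q|\nabla\varphi_{n+1}-\nabla\varphi_n|\,dx\le(2\kappa'+2)\eta_n .
\]
Hence $\varphi_n$ converges in $W^{1,1}_0$ to some $\varphi$, and
$\sum_n\gamma(\zeta_n,\zeta_{n+1})<+\infty$ a.e. Each nonzero term of this series is
at least $1$. So for a.e.\ $x$ the sequence $\zeta_n(x)$ is eventually constant, and
its final value is $\xi+\nabla\varphi(x)$. Consequently
\[
\int_QW(\xi+\nabla\varphi)\,dx\le W(\zeta_0)+\sum_n\int_Q\gamma(\zeta_n,\zeta_{n+1})\,dx
\le W(\zeta_0)+4\kappa'|\xi-\zeta_0|,
\]
which is (a).\qed

\subsection{Consequences and examples}

\begin{Proposition}\label{rays}
Let $W$ be a Borel function satisfying $(A_1)$. Let $M_1,\dots,M_N$ generate
$\R^{3\times3}$ as a convex cone. Suppose that there are matrices $\xi_{i,n}$ with
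\[
\lim_n\frac{\xi_{i,n}}n=M_i,\qquad\limsup_n\frac{W(\xi_{i,n})}n\le C_0<+\infty
\qquad(i=1,\dots,N).
\]
Then $(A_2)$ holds. This is the case if $W(\xi)\le C(1+|\xi|)$ whenever
$\det\xi=1$.
\end{Proposition}

\begin{proof}
Let $q$ be as in (c). Since $q$ is Lipschitz, $q^\infty(M_i)\le C_0$. The function
$q^\infty$ is finite, rank one convex and positively $1$-homogeneous. Let
$\xi=\pm e_l\otimes e_k$, and write $\xi=\sum_it_iM_i$ with $t_i\ge0$. With $\ell$
given by (R5),
\[
q^\infty(\xi)=\sum_it_i\ell(M_i)\le C_0\sum_it_i .
\]
This bound does not depend on $q$, so (c) holds by \eqref{h}. For the last
assertion, take the matrices $\pm e_l\otimes e_k$ as the $M_i$. Each has the form
$R_1(e_1\otimes e_1)R_2$ with $R_1,R_2\in SO(3)$, and we use
$R_1\operatorname{diag}(n,n^{-1/2},n^{-1/2})R_2$.
\end{proof}

For a layered material, one applies this to the function $V$ equal to
$C(1+|\xi|)$ on $\{\det\xi=1\}$ and to $+\infty$ elsewhere.

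If $W$ behaves regularly at infinity, both $(A_2)$ and the singular density in
\eqref{Ebar} are determined by $W^{**}$, the supremum of the affine minorants of
$W$. The hypothesis of the next result follows from $(H_1)$ and $(H_2)$, since
$W(t\,\cdot)/t$ then converges locally uniformly.

\begin{Proposition}\label{convex}
Let $W$ be a Borel function satisfying $(A_1)$, and suppose that $W(t\,\cdot)/t$
$\Gamma$-converges on $\R^{3\times3}$ as $t\to+\infty$. Then $(A_2)$ holds if and only
if $W^{**}\le C(1+|\cdot|)$ for some $C$. In that case
\[
(\QW)^\infty(a\otimes\nu|c)=(W^{**})^\infty(a\otimes\nu|c)
\qquad\text{for all }a,c\in\R^3,\ \nu\in\mathbb S^1 .
\]
\end{Proposition}

\begin{proof}
The $\Gamma$-limit $W_\infty$ is positively $1$-homogeneous, and
$W_\infty\ge\beta'|\cdot|$. We first note that if $\ell$ is linear and
$\ell<W_\infty$ on the unit sphere, then $W-\ell$ is bounded below. Indeed, suppose
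that $(W-\ell)(\xi_n)\to-\infty$. Then $|\xi_n|\to+\infty$, and any limit point $\xi$
of $\xi_n/|\xi_n|$ satisfies $W_\infty(\xi)\le\ell(\xi)$.

Since $W^{**}\le\Z W$, $(A_2)$ implies the linear bound on $W^{**}$. If $(A_2)$
fails, then by Proposition \ref{rays} the set $\{W_\infty<+\infty\}$ lies in a
half-space $\{\ell\le0\}$, with $\ell\ne0$ linear. By the observation above,
$W-n\ell$ is bounded below for every $n$. Hence $W^{**}$ has no linear bound.

Now assume $(A_2)$, and let $\Lambda$ be the cone of matrices $(a\otimes\nu|c)$. By
Propositions \ref{propfg} and \ref{ident}, $\QW$ is Lipschitz and convex in the
directions of $\Lambda$. Also $W^{**}\le\QW\le W$, so that
$(W^{**})^\infty\le(\QW)^\infty\le W_\infty$. For $\xi\in\Lambda$, (R5) gives a linear
$\ell\le(\QW)^\infty$ with equality at $\xi$. For $0<\theta<1$ we have
$\theta\ell<W_\infty$ on the unit sphere, so $W-\theta\ell$ is bounded below. Thus
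$(W^{**})^\infty(\xi)\ge\theta\ell(\xi)$, and we let $\theta\to1$.
\end{proof}

We end by showing that coercivity cannot be dropped, even under $(H_2)$.

\begin{Example}\label{ex}
Let $W(\xi):=\big|\xi_{21}-|\xi_{11}|^{1/2}\big|$. This function satisfies $(H_2)$
and the upper bound in $(H_1)$. Take $\omega=Q'$, $u=e_2\chi_{\{x_1>0\}}$ and $b=0$.
For $t\ge0$, a sawtooth function $\varphi(x_1)$ with $\varphi'=\pm t^2e_1$ shows that
$\W(te_2\otimes e_1,0)=\QW(te_2\otimes e_1|0)=0$. So \eqref{E} and \eqref{Ebar}
vanish.

However, let $u_j\in W^{1,1}(\Omega;\R^3)$ and $u_j\ws u$ in $BV$. Then
$|(\nabla u_j)_{11}|^{1/2}$ is bounded in $L^2$. For every
$\zeta\in\C_c(\omega;[0,1])$ it follows that
\[
\liminf_j\I_{\e_j}(u_j,\omega)\ge\int_{\{x_1=0\}}\zeta\,d\HH^1-C\|\zeta\|_{L^2},
\]
with $C$ independent of $\zeta$. The supremum of the right side is $1$. Hence the
conclusions of Theorems \ref{main} and \ref{average} both fail for this $W$.
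\end{Example}

\end{document}
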